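\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry,cite}
\title{Red spectrum from the original Hybrid Inflation model\\ at sub-Planckian field values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The original hybrid inflation model with sub-Planckian fields is regarded as excluded, whether the observable modes are produced in the valley or in a mild waterfall. We show that this conclusion depends on the trajectory. At leading order in slow roll, we solve the two-field dynamics near the critical point, entropy mode included, for an arbitrary classical displacement of the waterfall field. We prove that the unmodified potential then attains every spectral index in the range $1-4/N<n_s<1$ together with any prescribed running and amplitude, where $N$ is the e-folding number. For a massless inflaton, in contrast, every trajectory has $n_s\le 1-4/N$. An explicit solution gives $n_s=0.972$ and $\alpha_s=-4\times10^{-4}$ for $N=55$, with no domain walls and no enhancement of small-scale power. We also bound the tensor-to-scalar ratio. The required initial conditions form an open set, but do not lie on the valley attractor.
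\end{abstract}

\section{Introduction}
Inflation explains the density perturbations of the universe, and predicts a background of primordial gravitational waves, as amplified vacuum fluctuations \cite{guth,new}. The cosmic microwave background (CMB) now constrains both tightly. Planck, ACT, SPT and BICEP/Keck data give a scalar spectral index $n_s=0.9682\pm0.0032$, which becomes $0.9728\pm0.0029$ when DESI data are added \cite{balk}. The running is $\alpha_s=0.0062\pm0.0052$ \cite{act}, local non-Gaussianity is $f_{NL}=-0.9\pm5.1$ \cite{png}, and the B-modes limit the tensor-to-scalar ratio to $r<0.036$ \cite{bk}.

Hybrid inflation \cite{al1,al2,cop} uses two fields with a renormalizable potential and needs no super-Planckian field values. Its usual prediction is a blue spectrum \cite{enc}, and many modified potentials have been proposed, from the inverted, mutated and smooth models \cite{inv,mut,smo} to hybrid attractors \cite{kl,kly}. Malsawmtluangi \cite{mal} compared four classic models with B-mode data and found the original one acceptable, with $r=4.2\times10^{-3}$. The slow-roll parameters of that solution, however, imply $n_s=0.9987$.

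The original potential has also been studied beyond its valley. Clesse \cite{cle} and Kodama, Kohri and Nakayama \cite{kkn} found that the waterfall can last for more than 60 e-folds and give red adiabatic perturbations, with $n_s=1-4/N$ for a very long waterfall. Clesse, Garbrecht and Zhu \cite{cgz} included the entropy mode. They found that either the tilt or the amplitude is then wrong, and concluded that the sub-Planckian mild waterfall is excluded. In these works the waterfall field at the critical point is set by its quantum fluctuations, and the red modes leave the horizon after that point. Mulryne, Orani and Rajantie \cite{mor} obtained $n_s\simeq0.968$ numerically from the same potential, but with the inflaton at about 16 Planck masses. For other large-field regimes see \cite{cr}, and for a recent treatment with a symmetry-breaking bias see \cite{px}.

In this paper, we keep the original potential and sub-Planckian fields, and allow any classical displacement of the waterfall field. The idea that the choice of trajectory can fix the tilt was used in \cite{bdks} for the complex inflaton of supersymmetric hybrid inflation. We reduce the spectrum on every trajectory to two quadratures, and prove that any red tilt with $n_s>1-4/N$ occurs together with any running. We then give two solutions that agree with the above data, and a bound on the gravitational waves.

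\section{Inflationary Scenario}
We set the reduced Planck mass to one. A prime denotes a derivative with respect to the elapsed number of e-folds $\tau$. Canonical fields $\Phi_i$ in slow roll obey
\begin{equation}\label{sr}
\Phi_i'=-\frac{1}{V}\frac{\partial V}{\partial\Phi_i},\qquad H^2=\frac V3 .
\end{equation}
Let $N(\Phi)$ be the number of e-folds that remain before the end of inflation, and let $N_i$ and $N_{ij}$ be its derivatives. The $\delta N$ formalism \cite{sta,ss,lr} gives
\begin{equation}\label{dn}
P_S=\frac{H^2}{4\pi^2}\sum_iN_i^2,\qquad r=\frac{8}{\sum_iN_i^2},\qquad
f_{NL}=\frac56\,\frac{\sum_{ij}N_iN_jN_{ij}}{\big(\sum_iN_i^2\big)^2},
\end{equation}
evaluated at horizon crossing. These expressions include the conversion of entropy perturbations during inflation. As $d\ln k\simeq d\tau$, the tilt and running are
\begin{equation}
\Delta\equiv1-n_s=-(\ln P_S)',\qquad \alpha_s=-\Delta' .
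\end{equation}
We make the usual assumption that the last few e-folds and reheating do not strongly amplify the remaining entropy perturbation. Throughout, we work at leading order in $1/N$ and take $P_S=2.1\times10^{-9}$ at the pivot scale.

\section{Hybrid inflation model}
The potential of the inflaton $\phi$ and the waterfall field $\sigma$ is \cite{al1,al2}
\begin{align}
V&=\frac{\lambda_\sigma}{4}(\sigma^2-M^2)^2+\frac12m_\phi^2\phi^2+\frac12\lambda\phi^2\sigma^2\nonumber\\
&=\Lambda^4\left[\Big(1-\frac{\sigma^2}{M^2}\Big)^2+\frac{\phi^2}{\mu^2}+\frac{2\phi^2\sigma^2}{\phi_c^2M^2}\right],\label{V}
\end{align}
where $\Lambda^4=\lambda_\sigma M^4/4$, $\mu^2=2\Lambda^4/m_\phi^2$ and $\phi_c^2=\lambda_\sigma M^2/\lambda$. The line $\sigma=0$ is a valley for $\phi>\phi_c$ and becomes unstable at the critical point $\phi=\phi_c$.

\subsection{Valley trajectory}
We first recall why the standard trajectory fails \cite{enc,cr}. On $\sigma=0$, with $z=\phi^2/\mu^2$, the slow-roll parameters are $\epsilon=2z/[\mu^2(1+z)^2]$ and $\eta=2/[\mu^2(1+z)]$. The single-field relations $r=16\epsilon$ and $\Delta=6\epsilon-2\eta$ give
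\begin{equation}
r-4(1-n_s)=\frac{16}{\mu^2(1+z)^2}>0 .
\end{equation}
Any $n_s\le0.98$ thus requires $r>0.08$, which the B-mode data exclude.

\subsection{Off-valley trajectories}
From here on $M,\phi_c\lesssim1$, and we take $\sigma>0$. Define
\begin{equation}\label{def}
x=\frac{8(\phi_c-\phi)}{\phi_cM^2},\qquad y=\frac{8\sigma}{\phi_cM^2},\qquad w=\frac{y^2}{2},\qquad b=\frac{16}{\mu^2M^2}.
\end{equation}
Both fields have been rescaled by the same factor, and $x<0$ before the critical point. Equations (\ref{sr}) become
\begin{equation}
x'=\frac{\Lambda^4}{V}(b+w)\Big(1-\frac{M^2x}{8}\Big),\qquad
w'=\frac{2\Lambda^4}{V}\,w\Big(x-\frac{M^2x^2}{16}-\frac{\phi_c^2w}{8}\Big).
\end{equation}
We consider the regime $x,y=O(1/N)$, $b=O(1/N^2)$, in which $V/\Lambda^4=1+O(N^{-2})$. At leading order,
\begin{equation}\label{flow}
x'=b+w,\qquad w'=2xw ,
\end{equation}
and the quantity $E=x^2-w-b\ln w$ is conserved. The limits $w\ll b$ and $w\gg b$ are the two waterfall phases solved separately in \cite{kkn,cgz}. We need the whole crossover, on both sides of the critical point.

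Solutions of (\ref{flow}) reach $x=\infty$ in a finite time on the domain
\begin{equation}
\Omega=\{b>0,\ w>0\}\ \cup\ \{b=0,\ w>0,\ x>-\sqrt w\}.
\end{equation}
We identify this time with $N$. Slow roll actually fails at $x\sim1$, about one e-fold earlier, and inflation ends soon afterwards. The neglected terms, including the field accelerations, are of relative order $x$, so they change $N$ by a relative amount $O(\ln N/N)$. The last stage is also unimportant for $\delta N$. A fluctuation $\delta x\sim\delta y$ at horizon crossing changes $N$ by $O(N^2\delta x)$, but changes $E$, and hence the value of $w$ at $x\sim1$, by only $O(\delta x/N)$. Everything in the rest of this section is an exact consequence of (\ref{dn}) and (\ref{flow}), with $H^2=\Lambda^4/3$.

For $x>0$, conservation of $E$ gives
\begin{equation}\label{Nint}
N=\int_0^\infty\frac{dz}{2\sqrt{x^2+w(e^z-1)+bz}} ,
\end{equation}
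which is smooth and decreasing in each of $x$, $w$ and $b$. Every solution in $\Omega$ reaches $x>0$ in finite time, so $N$ is smooth on all of $\Omega$. Define
\begin{equation}
p=-\partial_xN,\quad q=-\partial_yN,\quad Q=yq,\quad u=\frac pQ,\quad s=\frac pq=yu,\quad G=p^2+q^2 .
\end{equation}
The statement $N'=-1$ reads
\begin{equation}\label{wr}
(b+w)p+xQ=1 .
\end{equation}
Differentiating it with respect to $x$ and $y$ gives transport equations of the type introduced in \cite{yst},
\begin{equation}\label{tr}
p'=-Q,\qquad Q'=-2wp,\qquad u'=s^2-1,\qquad s'=xs+y(s^2-1).
\end{equation}
By (\ref{Nint}), $p$ and $Q$ are positive for $x>0$, and by (\ref{tr}) they remain positive at earlier times. At the end of the trajectory $w/x^2\to1$ and $b/x^2\to0$, and (\ref{Nint}) gives
\begin{equation}\label{end}
xN\to1,\qquad x^2p\to\tfrac13,\qquad xQ\to\tfrac23,\qquad s\to\tfrac1{\sqrt2},\qquad u\to0 .
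\end{equation}
Since $u'>-1$, it follows that
\begin{equation}\label{uN}
0<u<N .
\end{equation}

Equations (\ref{dn}) and (\ref{tr}) now yield the observables,
\begin{gather}
P_S=\frac{16\Lambda^4G}{3\pi^2\phi_c^2M^4},\qquad r=\frac{\phi_c^2M^4}{8G},\label{amp}\\
\Delta=\frac{2(x+4wu)}{1+s^2},\qquad s^2=2wu^2,\label{tilt}\\
(1+s^2)\,\alpha_s=-2b+6w-16xwu-16w^2u^2+4\Delta wu\,(xu+s^2-1).\label{run}
\end{gather}
If $s>1$ at a time when $x\ge0$, then by (\ref{tr}) $s$ increases forever, contradicting (\ref{end}). Hence $s\le1$ there, and (\ref{tilt}) gives
\begin{equation}\label{late}
\Delta\ge x\qquad\text{for }x\ge0 .
\end{equation}

Finally, (\ref{flow}) is invariant under the scaling
\begin{equation}\label{sc}
(b,x,w,N)\to(\xi^2b,\ \xi x,\ \xi^2w,\ N/\xi),\qquad \xi>0 .
\end{equation}
The combinations
\begin{equation}
D=N(1-n_s),\qquad A=N^2\alpha_s
\end{equation}
are therefore scale-invariant continuous functions on $\Omega$.

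\subsection{Massless inflaton}
Let $b=0$. Then $N$ is homogeneous of degree $-1$ in $(x,y)$, so $N=xp+yq$. Together with (\ref{wr}) and (\ref{tilt}), this gives the factorization
\begin{equation}\label{fac}
D-4=\frac{2q\,(x-ys)\,f}{1+s^2},\qquad f\equiv s'=xs+y(s^2-1).
\end{equation}
The quantity $\kappa=w-x^2$ is conserved, and differentiating $f$ gives
\begin{equation}
f'=\kappa s+2(x+ys)f .
\end{equation}
By (\ref{end}), the integrating factor $\exp[-2\int(x+ys)\,d\tau]$ vanishes at the end of the trajectory as $N^{4+o(1)}$, whereas $f=O(1/N)$. Integrating backwards from the end shows that $f$ has the sign of $-\kappa$.

If $\kappa>0$, then $s$ decreases to $1/\sqrt2$, so $x-ys<x-\sqrt w<0$. If $\kappa<0$, then $x>\sqrt w$ and $s$ increases to $1/\sqrt2$, so $x-ys>0$. If $\kappa=0$, then $f=0$. The right side of (\ref{fac}) is never negative, and we obtain
\begin{equation}\label{nogo}
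n_s\le1-\frac4N\qquad\text{on every trajectory with }m_\phi=0 .
\end{equation}
Equality holds only on the straight trajectory $x=\sqrt w$, which is the one found in \cite{kkn}. A displacement alone is therefore not enough to reach the observed tilt. The inflaton mass is also needed.

\subsection{Massive inflaton}
For $b>0$ we use (\ref{sc}) to set $b=1$. Each trajectory crosses $x=0$ once. We label it by the value $w_c$ of $w$ at the crossing, so that $x^2=w-w_c+\ln(w/w_c)$. Introduce a parameter $v$, with the sign of $x$, by
\begin{equation}\label{par}
w=w_ce^{v^2},\qquad x=v\sqrt J,\qquad J(v)=1+w_c\,\frac{e^{v^2}-1}{v^2}.
\end{equation}
Then $v'=\sqrt J$. We define a second integral $I$ along with $N$,
\begin{equation}\label{quad}
N=\int_v^\infty\frac{d\tilde v}{J^{1/2}},\qquad I=-2w_c\frac{\partial N}{\partial w_c}=\int_v^\infty\frac{J-1}{J^{3/2}}\,d\tilde v .
\end{equation}
A variation $\delta x$ at fixed $w$ gives $\delta\ln w_c=-2v\,\delta v$ and $\delta v=\sqrt J\,\delta x/(1+w_c)$. This determines $p$, and then $Q=-p'$:
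\begin{equation}\label{pQ}
p=\frac{1-xI}{1+w_c},\qquad Q=\frac{(1+w)I-x(J-1)/J}{1+w_c}.
\end{equation}
Equations (\ref{amp})--(\ref{run}) and (\ref{par})--(\ref{pQ}) give the spectrum on every trajectory.

We now ask which pairs $(D,A)$ occur. Fix $0<D_0<4$ and any real $A_0$. We shall construct a closed loop in $\Omega$ whose image winds once around $(D_0,A_0)$. For $x<0$ it is convenient to define $h=|x|/u$, so that (\ref{wr}) and (\ref{tilt}) become
\begin{equation}\label{h}
0<h=1+w-\frac1p<1+w,\qquad \Delta=\frac{2u(4w-h)}{1+s^2}.
\end{equation}

\paragraph{An estimate at early times.}
Take any $w_c>0$, and consider the point with $x<0$ and $w=C(1+w_c)$, where $C=2\times10^4$. Here $h<2w$ and $x^2\ge w/2$, so $s^2=2wx^2/h^2>1/4$. Equation (\ref{h}) then gives $\Delta>4wu/(5s^2)=2/(5u)$.

Next we show that $1/u\ge w/(4|x|)$. Otherwise $u^{-2}<w/8$. Follow the trajectory, denoting later values by a tilde, until $\tilde w=w/2$. The equation $(1/\tilde u)'=\tilde u^{-2}-2\tilde w$ shows that $1/\tilde u$ keeps decreasing on this stretch, at a rate of at least $\tilde w$. Since $d\tau=|d\tilde w|/(2|\tilde x|\tilde w)$ and $|\tilde x|\le|x|$, it drops by at least $w/(4|x|)$. It would thus become negative, which is impossible. Hence $\Delta>w/(10|x|)$.

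Let $x_1$ be the value of $|x|$ at $w_1=1+2w_c$, so that $x_1^2\ge1+w_c$. Between that point and the critical point $x'\le2(1+w_c)$, and so $N\ge x_1/[2(1+w_c)]$. Moreover $x^2\le x_1^2+2w\le(1+2C)x_1^2$. Combining these inequalities,
\begin{equation}\label{early}
D>\frac{C}{20\sqrt{1+2C}}>4 .
\end{equation}
By (\ref{sc}), this holds at $x<0$, $w=C(b+w_c)$ for all $b>0$ and $w_c>0$.

\paragraph{A trajectory close to the valley.}
Now take $w_c=e^{-L}$ with $L$ large, and let $T$ be the value of $N$ at $v=0$. Since $e^{v^2/2}\le(e^{v^2}-1)/v^2\le e^{v^2}$, we have $J\le2$ for $v^2\le L$, and $J^{-1/2}\le\min(1,e^{(2L-v^2)/4})$ for all $v$. Together with (\ref{uN}), this gives
\begin{equation}\label{T}
\sqrt{L/2}\le T\le\sqrt{2L}+\sqrt\pi\le2\sqrt L,\qquad u<N<2T\le4\sqrt L .
\end{equation}
We mark four successive points on this trajectory. The first two have $x<0$, with $w=C(1+w_c)$ at $X_1$ and $w=1/32$ at $X_2$. The points $X_3$ and $X_4$ are at $v=-1$ and $v=1$.

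\begin{enumerate}
\item From $X_1$ to $X_2$, we have $1/32\le w\le2C$ and $x^2\ge L-\ln32$. By (\ref{h}), $h$ is bounded and $u\to\infty$ uniformly as $L\to\infty$. Substituting $x=-hu$ in (\ref{run}) gives
\begin{equation}
\alpha_s=6w+\frac{2(h-w)^2}{w}+O(u^{-2}).
\end{equation}
Since $N\ge T\to\infty$, we have $A>A_0$ on this arc for large $L$.

\item From $X_2$ to $X_3$, we have $1\le|v|\le\sqrt{L-\ln32}$, and $w/|v|$ is increasing in $|v|$. For large $L$, therefore, $w/|x|\le w/|v|\le1/(16\sqrt L)$. By (\ref{T}), $4wu<|x|$, and (\ref{tilt}) gives $D<0<D_0$.

\item From $X_3$ to $X_4$, we have $w\le e^{1-L}$, $|x|\le\sqrt2$ and $u<4\sqrt L$. Thus $\Delta$ is bounded, and all terms of (\ref{run}) that contain $w$ tend to zero, so $\alpha_s\to-2$ uniformly. Since $N\ge T-1\to\infty$, we have $A<A_0$ for large $L$.

\item We return from $X_4$ to $X_1$ in three steps. At $X_4$, $xN\ge T-1\ge4$. First lower $b$ to zero at fixed $x$ and $w$. This increases $N$ by (\ref{Nint}), so $D\ge xN\ge4$ by (\ref{late}). Next move within the connected face $b=0$ of $\Omega$ to the point $w=Cw_c$, $x=-\sqrt{w-w_c}$. Here $D\ge4$ by (\ref{nogo}). Finally raise $b$ to one along
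\begin{equation}
w=C(b+w_c),\qquad x=-\sqrt{w-w_c+b\ln(w/w_c)},
\end{equation}
where $D>4$ by (\ref{early}). Thus $D>D_0$ on the whole of this arc.
\end{enumerate}

On these four arcs the vector $(D-D_0,A-A_0)$ lies in the open upper, left, lower and right half-planes in turn, so it winds once around the origin. The loop is contractible in $\Omega$, because increasing $b$ moves it into the convex set $\{b>0,w>0\}$. The vector must therefore vanish at some point of $\Omega$, and $b>0$ there by (\ref{nogo}).

We can rescale this point by (\ref{sc}) to any value of $N$. For given $M$ and $\phi_c$, the parameter $b$ then fixes $\mu$, and the amplitude (\ref{amp}) fixes $\Lambda$. We have proved the following.

\medskip
\noindent\textbf{Main result.} \emph{In the leading-order slow-roll dynamics (\ref{flow}), let $N$, $M$ and $\phi_c$ be given. For every $n_s$ with}
\begin{equation}
1-\frac4N<n_s<1,
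\end{equation}
\emph{every running $\alpha_s$ and every amplitude $P_S$, there are values of $\mu$ and $\Lambda$, and a trajectory of the potential (\ref{V}), that produce these three numbers $N$ e-folds before the end of inflation.}
\medskip

At fixed $D$ and $A$ the solution has $x,y\propto1/N$ and $b\propto1/N^2$, as assumed in deriving (\ref{flow}). A winding number is unchanged by small perturbations, so sufficiently small higher-order corrections move the solution without removing it. The measured tilt corresponds to $D$ between about $1$ and $2.2$ for $50\le N\le60$, well inside the allowed range.

\section{Power Spectrum}
We now exhibit two solutions, to show that the observed spectrum is reached at moderate values of the scaled variables. The first has $w_c=0.15$ with the pivot scale at $v=-1/2$. The second has $w_c=0.10$ with the pivot at $v=-1$. In both, the pivot scale leaves the horizon before the critical point.

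\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc}
 &\multicolumn{2}{c|}{$w_c=0.15$}&\multicolumn{2}{c}{$w_c=0.10$}\\
$|v|$&$J^{-1/2}$&$(J-1)J^{-3/2}$&$J^{-1/2}$&$(J-1)J^{-3/2}$\\\hline
0&0.9325&0.1216&0.9535&0.0867\\
0.5&0.9243&0.1346&0.9476&0.0967\\
1&0.8917&0.1827&0.9238&0.1355\\
1.5&0.7991&0.2888&0.8521&0.2334\\
2&0.5764&0.3849&0.6537&0.3744\\
2.5&0.2731&0.2527&0.3284&0.2930\\
3&0.0857&0.0851&0.1048&0.1037\\
3.5&0.0198&0.0198&0.0242&0.0242\\
4&0.0035&0.0035&0.0042&0.0042\\
4.5&0.0005&0.0005&0.0006&0.0006
\end{tabular}
\caption{The integrands of (\ref{quad}).}\label{t1}
\end{table}

The integrals (\ref{quad}) can be evaluated by hand from table \ref{t1}. We use the trapezoidal rule on $[0,\infty)$, where it converges rapidly because the integrands are even and analytic, and Simpson's rule on $[v,0]$. Halving the step changes the integrals by less than $2\times10^{-4}$.

For the non-Gaussianity we also need the second derivatives of $N$. Repeating the variation that led to (\ref{pQ}) gives
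\begin{equation}
(1+w_c)^2\,\partial_xp=-(1+w_c)I+x\frac{J-1}{J}+2x^2K+2xw_cp,\qquad
K=\int_v^\infty\frac{(J-1)(3-J)}{2J^{5/2}}\,d\tilde v .
\end{equation}
The other two follow from (\ref{tr}), in the form
\begin{equation}
(1+w)\,\partial_xp+xy\,\partial_yp=-Q,\qquad (1+w)\,\partial_yp+xy\,\partial_yq=-yp-xq .
\end{equation}
The results are collected in table \ref{t2}.

\begin{table}[t]
\centering
\begin{tabular}{l|l|cc}
&&Solution 1&Solution 2\\\hline
Units with $b=1$&$(x,\ w)$&$(-0.541,\ 0.193)$&$(-1.083,\ 0.272)$\\
&$(N,\ I,\ K)$&$(2.485,\ 0.770,\ 0.18)$&$(3.103,\ 0.756,\ 0.21)$\\
&$(u,\ G)$&$(1.421,\ 3.47)$&$(1.623,\ 4.64)$\\\hline
Any $N$&$N(1-n_s)$&$1.55$&$1.74$\\
&$N^2\alpha_s$&$-1.2$&$11.3$\\
&$N^4r/(\phi_c^2M^4)$&$1.38$&$2.50$\\
&$Nf_{NL}$&$0.7$&$0.2$\\
&$\mu M/N$&$1.61$&$1.29$\\\hline
$N=55$&$n_s$&$0.972$&$0.968$\\
&$\alpha_s$&$-4\times10^{-4}$&$3.7\times10^{-3}$\\
&$r/(\phi_c^2M^4)$&$1.5\times10^{-7}$&$2.7\times10^{-7}$
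\end{tabular}
\caption{Two off-valley solutions at leading order. The neglected terms are expected to change $1-n_s$ by several per cent.}\label{t2}
\end{table}

For $N=55$, solution 1 agrees with the tilt measured with DESI data and solution 2 with the tilt from the CMB alone, each to within $0.4\sigma$. Their runnings lie $1.3\sigma$ and $0.5\sigma$ from the measured value, and their non-Gaussianity is negligible. These are comparisons with published marginal constraints, not a likelihood analysis.

In solution 1 with $N=55$, the amplitude is reproduced by
\begin{equation}
\lambda_\sigma=1.9\times10^{-14}\phi_c^2,\qquad \lambda=1.9\times10^{-14}M^2,\qquad m_\phi=1.1\times10^{-9}\phi_cM^3 .
\end{equation}
The pivot scale leaves the horizon at $\phi-\phi_c=3.1\times10^{-3}\phi_cM^2$ and $\sigma=3.5\times10^{-3}\phi_cM^2$, about ten e-folds before the critical point. The spectrum is close to a power law over the observed scales. At $v=-3/4$ and $v=-1/4$, five e-folds on either side of the pivot, the same formulas give $n_s=0.970$ and $0.966$.

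This spectrum is also red on all smaller scales. For $x\ge0$ this follows from (\ref{tilt}). For $x<0$, equation (\ref{h}) shows that $\Delta>0$ whenever $1/p>1-3w$. The inequality is automatic for $v\le-1$, where $w>1/3$. For $-1\le v\le0$ we have $1/p\ge1/p(-1)\simeq0.59$, while $1-3w\le0.55$. There is thus no peak of the kind that leads to primordial black holes in \cite{cgz}.

The waterfall field is smallest at the critical point, where it takes a value $\sigma_c$. By (\ref{def}) and (\ref{amp}),
\begin{equation}
\frac{H}{2\pi\sigma_c}=\sqrt{\frac{P_S}{2w_cG}}\simeq2\times10^{-6}
\end{equation}
for solution 1. Quantum diffusion is therefore negligible, $\sigma$ has the same sign throughout the observable universe, and no domain walls form. This also explains why the exclusion in \cite{cgz} does not apply. There $\sigma_c$ is tied to $H$, whereas here the two are independent.

We turn to the tensor modes, for any solution with $b>0$ and $n_s>1-4/N$. For $x\ge0$, dropping $x^2$ and $bz$ in (\ref{Nint}) gives $N\le\pi/(2\sqrt w)$. There are two cases.

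If $x\le0$, then $N\le2T\le\pi/\sqrt{w_c}$. Since $p$ decreases with time and equals $1/(b+w_c)$ at the critical point, $\sqrt G\ge p\ge(b+\pi^2/N^2)^{-1}$.

If $x>0$, then $x<4/N$ by (\ref{late}), and the Cauchy--Schwarz inequality applied to (\ref{wr}) gives
\begin{equation}
\frac1G\le(b+w)^2+2x^2w\le\Big(b+\frac{\pi^2}{4N^2}\Big)^2+\frac{8\pi^2}{N^4}\le\Big(b+\frac{\pi^2}{N^2}\Big)^2 .
\end{equation}
In both cases, therefore,
\begin{equation}\label{rb}
r\le32\,\phi_c^2\left(\frac1{\mu^2}+\frac{\pi^2M^2}{16N^2}\right)^2 .
\end{equation}
For $N=55$ and $\mu M\ge40$, which includes both solutions, this gives $r<2.3\times10^{-5}\phi_c^2M^4$.

The primordial BB-mode spectrum is linear in the tensor power, and the tensor tilt is negligible here. At equal scalar amplitude it is thus the valley spectrum of \cite{mal} multiplied by $r/(4.2\times10^{-3})$. This factor is below $10^{-4}$ for both solutions when $M,\phi_c\le1$. The EE-modes and lensed BB-modes are those generated by the scalar spectra of table \ref{t2}.

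\section{Conclusion}
The original hybrid potential with sub-Planckian fields is not excluded by the measured amplitude, tilt and running. At leading order in slow roll its off-valley trajectories attain every $n_s$ between $1-4/N$ and $1$, with any running and amplitude. The inflaton mass is essential, since without it $n_s\le1-4/N$ on all trajectories. Our explicit solutions agree with the quoted CMB constraints, and no term has been added to the potential.

The price is paid in the initial conditions. By continuity the viable trajectories form an open set, but the waterfall field must still carry a classical displacement of order $10^{-3}\phi_cM^2$ when the observable modes leave the horizon. A long earlier stage in the valley erases such a displacement \cite{cle}, and we make no claim that these conditions are generic. Existing exclusions therefore stand for the valley attractor, but not for the model as a whole. The new solutions can be tested, since by (\ref{rb}) a detection of primordial B-modes at $r\gtrsim10^{-3}$ would rule out all the sub-Planckian ones with $\mu M\ge40$.

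\begin{thebibliography}{99}
\bibitem{guth} A.~H.~Guth, Phys. Rev. D \textbf{23}, 347 (1981).
\bibitem{new} A.~D.~Linde, Phys. Lett. B \textbf{108}, 389 (1982).
\bibitem{balk} L.~Balkenhol et al., \emph{Inflation at the end of 2025}, Open J. Astrophys. \textbf{9} (2026), doi:10.33232/001c.164435.
\bibitem{act} E.~Calabrese et al. (ACT), arXiv:2503.14454.
\bibitem{png} Planck Collaboration, arXiv:1905.05697.
\bibitem{bk} BICEP/Keck Collaboration, Phys. Rev. Lett. \textbf{127}, 151301 (2021).
\bibitem{al1} A.~D.~Linde, Phys. Lett. B \textbf{259}, 38 (1991).
\bibitem{al2} A.~D.~Linde, Phys. Rev. D \textbf{49}, 748 (1994).
\bibitem{cop} E.~J.~Copeland, A.~R.~Liddle, D.~H.~Lyth, E.~D.~Stewart and D.~Wands, Phys. Rev. D \textbf{49}, 6410 (1994).
\bibitem{enc} J.~Martin, C.~Ringeval and V.~Vennin, \emph{Encyclop\ae dia Inflationaris}, arXiv:1303.3787.
\bibitem{inv} D.~H.~Lyth and E.~D.~Stewart, Phys. Rev. D \textbf{54}, 7186 (1996).
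\bibitem{mut} E.~D.~Stewart, Phys. Lett. B \textbf{345}, 414 (1995).
\bibitem{smo} G.~Lazarides and C.~Panagiotakopoulos, Phys. Rev. D \textbf{52}, R559 (1995).
\bibitem{kl} R.~Kallosh and A.~Linde, \emph{Hybrid cosmological attractors}, arXiv:2204.02425.
\bibitem{kly} R.~Kallosh, A.~Linde and Y.~Yamada, \emph{Waterfall-modulated $\alpha$-attractors}, arXiv:2608.12819.
\bibitem{mal} N.~Malsawmtluangi, \emph{Analytical study of classic models of Hybrid Inflation}, arXiv:2108.10185.
\bibitem{cle} S.~Clesse, \emph{Hybrid inflation along waterfall trajectories}, arXiv:1006.4522.
\bibitem{kkn} H.~Kodama, K.~Kohri and K.~Nakayama, \emph{On the waterfall behavior in hybrid inflation}, arXiv:1102.5612.
\bibitem{cgz} S.~Clesse, B.~Garbrecht and Y.~Zhu, \emph{Non-Gaussianities and curvature perturbations from hybrid inflation}, arXiv:1304.7042.
\bibitem{mor} D.~Mulryne, S.~Orani and A.~Rajantie, \emph{Non-Gaussianity from the hybrid potential}, arXiv:1107.4739.
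\bibitem{cr} S.~Clesse and J.~Rekier, \emph{Updated constraints on large field hybrid inflation}, arXiv:1407.1984.
\bibitem{px} S.~Pi and A.~Xiong, \emph{Superhorizon curvature perturbations in hybrid inflation revisited}, arXiv:2606.29796.
\bibitem{bdks} W.~Buchm\"uller, V.~Domcke, K.~Kamada and K.~Schmitz, \emph{Hybrid inflation in the complex plane}, arXiv:1404.1832.
\bibitem{sta} A.~A.~Starobinsky, JETP Lett. \textbf{42}, 152 (1985).
\bibitem{ss} M.~Sasaki and E.~D.~Stewart, Prog. Theor. Phys. \textbf{95}, 71 (1996).
\bibitem{lr} D.~H.~Lyth and Y.~Rodr\'iguez, Phys. Rev. Lett. \textbf{95}, 121302 (2005).
\bibitem{yst} S.~Yokoyama, T.~Suyama and T.~Tanaka, \emph{Primordial non-Gaussianity in multi-scalar slow-roll inflation}, arXiv:0705.3178.
\end{thebibliography}

\end{document}
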